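\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.4in]{geometry}
\usepackage[linktocpage=true, colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{theoremthree}{Theorem 3}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\h}{\mathrm{ht}}
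\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ka}{\kappa}

\begin{document}

\title[A large group of strongly almost disjoint automorphisms]{A Suslin tree with a large group of \\ strongly almost disjoint automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two automorphisms of an $\omega_1$-tree are \emph{strongly almost disjoint} if the set on which they agree is a finite union of countable chains. Krueger and Martinez Mendoza used $\Box_{\omega_1}$ to add a Suslin tree with $\omega_2$-many such automorphisms. We prove in \textsf{ZFC} that for every cardinal $\ka \ge \omega_2$, a proper $\omega_2$-c.c.\ forcing adds a Suslin tree with $\ka$-many, which moreover form a free group acting transitively on every level. A c.c.c.\ forcing can do this if and only if a c.c.c.\ forcing can add an $\omega_1$-tree with at least $\ka$-many cofinal branches. We also show that such a Suslin tree, with $\ka = 2^\omega$ arbitrarily large, is consistent with the absence of weak Kurepa trees, relative to an inaccessible cardinal, and with the guessing model principle, relative to a supercompact cardinal.
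\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Suslin tree is \emph{almost Kurepa} if it becomes a Kurepa tree in its own generic extension. The usual way to obtain this property is to give the tree $\omega_2$-many automorphisms which are \emph{almost disjoint}, meaning that any two agree only on a countable set. Jensen constructed an almost Kurepa Suslin tree from $\Diamond^+$ (see \cite{DJ}), Jech \cite{jech72} added one by countably closed forcing, and Bilaniuk \cite{bilaniuk} constructed one from $\Diamond$ and a Kurepa tree.

Krueger and Martinez Mendoza \cite{KM} studied a much stronger kind of almost disjointness. They call two downwards closed subtrees of an $\omega_1$-tree \emph{strongly almost disjoint} if their intersection is a finite union of countable chains, and they call the tree \emph{strongly non-saturated} if it has $\omega_2$-many uncountable downwards closed subtrees which are pairwise strongly almost disjoint. The first notion applies to automorphisms of $T$ by way of their graphs in $T \otimes T$. The main theorem of \cite{KM} is that under $\Box_{\omega_1}$, a Knaster forcing adds a Suslin tree $T$ with $\omega_2$-many strongly almost disjoint automorphisms. Such a tree is almost Kurepa, and its square is a strongly non-saturated Aronszajn tree.

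These two consequences have since been developed separately. Krueger and Stejskalov\'a \cite{KS2} added a strongly non-saturated Aronszajn tree by c.c.c.\ forcing assuming only the failure of Chang's conjecture. They also showed that such a tree is consistent with the absence of weak Kurepa trees, which answers the question posed in \cite{KM}, and with an indestructible form of the guessing model principle \textsf{GMP}. Lambie-Hanson and Stejskalov\'a \cite{LS}, building on \cite{KS}, showed that an almost Kurepa Suslin tree is consistent with the absence of weak Kurepa trees and with \textsf{GMP}. As they point out, the square of their tree is not strongly non-saturated, and it is unclear whether the \textsf{GMP} model of \cite{KS2} has an almost Kurepa Suslin tree. The families produced in \cite{KM}, \cite{KS2}, and \cite{LS} all have size $\omega_2$.

This leaves three natural problems about the theorem of \cite{KM}: whether the family can be larger than $\omega_2$, which hypothesis is really needed to add it, and whether the full conclusion is consistent with the absence of weak Kurepa trees. We solve all three, for the following stronger statement.

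\begin{itemize}
\item[$(\ast)_\ka$] There exist a normal $\omega$-ary Suslin tree $T$ and a group $\Gamma$ of automorphisms of $T$ such that $\Gamma$ is free of rank $\ka$, $\Gamma$ acts transitively on every level of $T$, and the set of fixed points of each non-identity element of $\Gamma$ is the downward closure of a finite set.
\end{itemize}

Since $g$ and $h$ agree exactly on the fixed points of $h^{-1}g$, the whole group $\Gamma$ is a strongly almost disjoint family. So $T \otimes T$ is an Aronszajn tree with $\ka$-many strongly almost disjoint subtrees, and forcing with $T$ adds $\ka$-many cofinal branches to $T$. Strongly almost disjoint automorphisms have different restrictions to any infinite level. Hence $(\ast)_\ka$ implies $\ka \le 2^\omega$, and a family of size $2^\omega$ is as large as possible.

\begin{theoremone}
For every cardinal $\ka \ge \omega_2$, there is a proper $\omega_2$-c.c.\ forcing which forces $(\ast)_\ka$. If $\ka^\omega = \ka$, then it also forces $2^\omega = \ka$.
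\end{theoremone}

The forcing of Theorem 1 cannot always be c.c.c., because Jensen and Schlechta \cite{JS} found a model in which no c.c.c.\ forcing adds a Kurepa tree. Our second theorem shows that this is the only obstruction. It contains the main theorem of \cite{KM} as a special case.

\begin{theoremtwo}
Let $\ka \ge \omega_2$ be a cardinal. If there is an $\omega_1$-tree with at least $\ka$-many cofinal branches, or if $\ka = \omega_2$ and $\Box_{\omega_1}$ holds, then a Knaster forcing forces $(\ast)_\ka$. In general, the following are equivalent:
\begin{enumerate}
\item some c.c.c.\ forcing forces that there is an $\omega_1$-tree with at least $\ka$-many cofinal branches;
\item some c.c.c.\ forcing forces $(\ast)_\ka$;
\item some c.c.c.\ forcing forces that there is a Suslin tree with $\ka$-many almost disjoint automorphisms.
\end{enumerate}
\end{theoremtwo}

Our third theorem strengthens both \cite[Theorem 2]{KS2} and \cite[Theorem A and Corollary 1.1]{LS}, already when $\ka = \lambda$.

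\begin{theoremthree}
Suppose that $\lambda$ is inaccessible and $\ka \ge \lambda$ satisfies $\ka^\omega = \ka$. Then there is a proper $\lambda$-c.c.\ forcing which forces that $\lambda = \omega_2$, $2^\omega = \ka$, $(\ast)_\ka$ holds, and there is no weak Kurepa tree. If $\lambda$ is supercompact, then it also forces \textsf{GMP}.
\end{theoremthree}

The main new tool is a side condition which we call a \emph{promise}. It states that a countable set of generators acts freely from some level on. Promises take the place of the function $\rho$ in \cite{KM} and of the countable models in \cite{KS2}. Only their order types are required to cohere, and nothing is required of their intersections. This is why $\ka$ can be arbitrary, and why \emph{every} uncountable set of generators determines a regular suborder.

Several other ingredients are adapted from earlier work. Our notion of freeness is the notion of separation from \cite{KS}, and the amalgamation in Section 3 follows the plan of \cite[Theorem 7.1]{KM}. Freezing the fixed points of finitely many words is the standard way to force cofinitary groups (\cite{zhang}, \cite{FT}). The coherence of promises is modeled on Baumgartner's forcing for adding a club with finite conditions \cite{baumgartner}. For functions from $\omega_1$ to $\omega$, arbitrarily large families with pairwise finite intersections were forced with side conditions by Zapletal \cite{zapletal}, and with the help of a Kurepa tree by Miyamoto \cite{miyamoto}.

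The reader should be familiar with $\omega_1$-trees and proper forcing. Our terminology for trees follows \cite{KM}. In particular, a normal $\omega$-ary tree has a root, does not split at limit levels, and each of its elements has $\omega$-many immediate successors and has successors at all higher levels. A \emph{weak Kurepa tree} is a tree of height and size $\omega_1$ with at least $\omega_2$-many cofinal branches.

\section{Finite Trees and Partial Actions}

Each of our conditions includes a finite approximation to a tree on which a free group acts. In this section we describe these approximations and the basic ways of extending them.

The generators of the group are ordinals, which we call \emph{indices}. A \emph{letter} over a set $I$ of indices is a symbol $\tau$ or $\tau^{-1}$ with $\tau \in I$, and a \emph{word} is a finite string of letters. We write $F(I)$ for the free group on $I$. A \emph{test word} is a non-empty cyclically reduced word. Every non-identity element of $F(I)$ is conjugate to a test word.

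A \emph{node} is a pair $x = (\alpha,n) \in \omega_1 \times \omega$, and its \emph{height} is $\h(x) = \alpha$.

\begin{definition}\label{system}
A \emph{system} is a tuple $s = (D_s,T_s,<_s,E_s)$ satisfying:
\begin{enumerate}
\item $D_s \subseteq \omega_1$ and $T_s \subseteq D_s \times \omega$ are finite;
\item $<_s$ is a strict partial order on $T_s$, $x <_s y$ implies $\h(x) < \h(y)$, and for all $y \in T_s$ and $\alpha \in D_s$ with $\alpha \le \h(y)$ there is exactly one $x \le_s y$ of height $\alpha$, denoted by $y \res \alpha$;
\item $E_s$ is a finite set of triples $(x,\tau,y)$, where $\tau$ is an index and $x,y \in T_s$ have the same height;
\item for each $\tau$, the set $\{ (x,y) : (x,\tau,y) \in E_s \}$ is an injective function;
\item if $(x,\tau,y) \in E_s$ and $\alpha \in D_s \cap \h(x)$, then $(x \res \alpha,\tau,y \res \alpha) \in E_s$.
\end{enumerate}
\end{definition}

We call $(D_s,T_s,<_s)$ the \emph{tree} of $s$. It need not have a root; we adjoin one to the generic tree at the end. A triple $(x,\tau,y) \in E_s$ is an \emph{edge} with \emph{label} $\tau$, and it is an \emph{$A$-edge} if $\tau \in A$. We allow $x = y$. Let $\lab(s)$ be the set of labels of edges of $s$. The nodes and edges of height $\alpha$ form a labeled graph, which we call \emph{level $\alpha$} of $s$.

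If $(x,\tau,y) \in E_s$, we write $\tau \cdot x = y$ and $\tau^{-1} \cdot y = x$. Composing from right to left, every word $w$ acts as a partial injection on $T_s$. If $w \cdot x$ is defined, then $w \cdot (x \res \alpha) = (w \cdot x) \res \alpha$. Let $\Fix_s(w)$ be the set of $x$ such that $w \cdot x$ is defined and equals $x$. A fixed point of $w$ is thus the starting point of a closed path along which one reads $w$. If $w$ is not the identity of the free group and has a fixed point, then its cyclic reduction is a test word with a fixed point of the same height.

\begin{definition}
A set $A$ of indices is \emph{free from $\gamma$} in $s$ if no test word over $A$ has a fixed point in $s$ of height at least $\gamma$.
\end{definition}

When $\gamma \in D_s$, it suffices to check fixed points of height exactly $\gamma$.

We write $s \subseteq t$ if each component of $s$ is a subset of the corresponding component of $t$. In this case $<_s$ and $<_t$ agree on $T_s$, by Definition \ref{system}(2).

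\begin{definition}
A system $t$ is \emph{conservative over $s$ for $w$} if $s \subseteq t$ and for every $x \in \Fix_t(w)$ there is $y \in \Fix_s(w)$ with $x \le_t y$. If this holds for every test word $w$, then $t$ is a \emph{conservative extension} of $s$.
\end{definition}

Both relations are transitive. If $A$ is free from $\gamma$ in $s$, and $t$ is conservative over $s$ for all test words over $A$, then $A$ is free from $\gamma$ in $t$.

\begin{lemma}[Extension]\label{extension}
Let $s$ be a system. Each of the following can be achieved in a conservative extension.
\begin{enumerate}
\item Adding a given $\alpha \in \omega_1 \setminus D_s$ to $D_s$, so that distinct nodes on the next higher level, if there is one, have distinct predecessors of height $\alpha$.
\item Adding a given node $y \notin T_s$ with $\h(y) \in D_s$, and if desired placing it above a given $x \in T_s$ of smaller height.
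\item Making $w \cdot x$ defined, for a given word $w$ and $x \in T_s$. Here $D_s$ is unchanged, the labels of new edges occur in $w$, no two connected components of a level are joined, and level $\alpha$ is unchanged whenever $w \cdot (x \res \alpha)$ was already defined.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $D_s \subseteq \alpha$, add $\alpha$ to $D_s$ and add no nodes. Otherwise let $\beta = \min(D_s \setminus \alpha)$. Insert $(\alpha,n)$ immediately below $(\beta,n)$ for each $(\beta,n) \in T_s$, and copy the edges of level $\beta$ to level $\alpha$. A word fixes $(\alpha,n)$ iff it fixes $(\beta,n)$.

(2) Add a chain of new nodes which ends with $y$ and starts immediately above $x$, or at level $\min(D_s)$ if no $x$ is given. Add no edges.

(3) By induction, we may assume that $w$ is a letter $\ell$. The levels $\alpha \le \h(x)$ in $D_s$ at which $\ell \cdot (x \res \alpha)$ is undefined form a final segment of $D_s \cap (\h(x)+1)$. For each such $\alpha$, add a new node $z_\alpha$ and an edge making $\ell \cdot (x \res \alpha) = z_\alpha$. Order the new nodes as a chain, placed above those values $\ell \cdot (x \res \beta)$ which were already defined. The result is a system. Each $z_\alpha$ meets just one edge, whose other end is an old node. A closed path through $z_\alpha$ must therefore enter and leave by the same edge, so its word is not cyclically reduced. Hence no test word has a new fixed point.
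\end{proof}

\section{Amalgamation}

We now prove the amalgamation result on which all of our preservation theorems rest. One form of it makes two given nodes comparable, and yields the Suslin property. The other form is independent of the edges, and yields the approximation property.

Let $s$ be a system, $\delta \in D_s$, and $A$ a set of indices. The \emph{$\delta$-type of $s$ over $A$} is obtained from $s$ by deleting all levels above $\delta$ and all edges with labels outside of $A$, and then replacing the height $\delta$ with a fixed symbol $\infty$.

\begin{definition}\label{aligned}
Systems $s$ and $t$ are \emph{$(\eta,\delta,A)$-aligned} if:
\begin{enumerate}
\item $\eta \in D_s \subseteq \delta$ and $\delta \in D_t$;
\item $\lab(s) \cap \lab(t) \subseteq A$;
\item the $\eta$-type of $s$ over $A$ equals the $\delta$-type of $t$ over $A$;
\item $A$ is free from $\delta$ in $t$.
\end{enumerate}
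In this case, nodes $x \in T_s$ and $y \in T_t$ \emph{correspond} if for some $n$, $(\eta,n) \le_s x$ and $(\delta,n) \le_t y$.
\end{definition}

For aligned systems, we call the levels in $D_s \cap \eta = D_t \cap \delta$ \emph{low}, those in $D_s \setminus \eta$ \emph{middle}, and those in $D_t \setminus \delta$ \emph{high}.

\begin{definition}\label{amalgam}
An \emph{amalgam} of $(\eta,\delta,A)$-aligned systems $s$ and $t$ is a system $r \supseteq s,t$ such that $D_r = D_s \cup D_t$, the high levels of $r$ are those of $t$, and:
\begin{enumerate}
\item[(a)] $r$ is conservative over $s$ for every test word with no index in $\lab(t) \setminus A$;
\item[(b)] $r$ is conservative over $t$ for every test word with no index in $\lab(s) \setminus A$.
\end{enumerate}
\end{definition}

\begin{proposition}[Amalgamation]\label{amalgamation}
Let $s$ and $t$ be $(\eta,\delta,A)$-aligned.
\begin{enumerate}
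\item There is an amalgam $s \oplus t$ whose tree depends only on $\eta$, $\delta$, and the trees of $s$ and $t$. For each $\tau$, its edges with label $\tau$ depend only on these data and the edges of $s$ and $t$ with label $\tau$.
\item If $x \in T_s$ and $y \in T_t$ correspond, then there is an amalgam $r$ with $x <_r y$. Each low level of $r$ is the union of that level of $s$ and of $t$. Each middle level of $r$ is the union of two graphs with connected intersection, namely that level of a conservative extension of $s$, and a copy of level $\delta$ of $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the set of nodes of $t$ of height $\delta$. We first find a conservative extension $s^+$ of $s$, a set $C \subseteq L$, and for each middle level $\alpha$ an injection $j_\alpha$ from $C$ into level $\alpha$ of $s^+$, satisfying:
\begin{enumerate}
\item[(i)] $D_{s^+} = D_s$, $s^+$ agrees with $s$ at heights $\le \eta$, and all new edges are $A$-edges;
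\item[(ii)] $j_\eta(\delta,n) = (\eta,n)$ for $(\delta,n) \in C$, and $j_\beta(v) \res \alpha = j_\alpha(v)$ for $v \in C$ and middle levels $\alpha < \beta$;
\item[(iii)] every $A$-edge of $t$ which meets $C$ has both ends in $C$, and the images of these edges under $j_\alpha$ are exactly the $A$-edges of $s^+$ which meet $j_\alpha[C]$.
\end{enumerate}

For (1), let $s^+ = s$ and $C = \emptyset$.

For (2), let $C$ be the set of nodes connected to $y \res \delta$ by $A$-edges. Since $A$ is free from $\delta$, each $v \in C$ equals $w_v \cdot (y \res \delta)$ for a unique reduced word $w_v$ over $A$. If $v = (\delta,n)$, then $w_v \cdot (x \res \eta) = (\eta,n)$ in $s$, by equality of types. Using Lemma \ref{extension}(2,3), extend $s$ to $s^+$ so that there is a node $x^+ \ge x$ of height $\max(D_s)$ and $w_v \cdot x^+$ is defined for all $v \in C$. Then (i) holds. Define $j_\alpha(v) = w_v \cdot (x^+ \res \alpha)$. This gives (ii), which in turn implies that $j_\alpha$ is injective.

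For (iii), let $v \in C$ and let $\ell$ be a letter over $A$. If $\ell \cdot v = v'$, then either $w_{v'} = \ell w_v$ or $w_v = \ell^{-1} w_{v'}$. In both cases $\ell \cdot j_\alpha(v) = j_\alpha(v')$. Conversely, if $\ell \cdot j_\alpha(v)$ is defined in $s^+$, then so is $\ell \cdot j_\eta(v)$, and hence $\ell \cdot v$ is defined in $t$. This proves (iii).

From here on we treat (1) and (2) together. Let $k$ be least with $T_{s^+} \subseteq \omega_1 \times k$. Extend each $j_\alpha$ to $L$ by setting $j_\alpha(\delta,n) = (\alpha,k+n)$ for $(\delta,n) \in L \setminus C$. The nodes of $r$ are those of $s^+$, those of $t$, and all nodes $j_\alpha(v)$. Keep the orders of $s^+$ and $t$, and for each $v \in L$ insert the chain of nodes $j_\alpha(v)$ between $v$ and its predecessors in $t$. For $v \in C$, this agrees with the order of $s^+$ by (ii) and equality of types. The edges of $r$ are those of $s^+$, those of $t$, and the images under each $j_\alpha$ of the edges of level $\delta$ of $t$.

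Definition \ref{system}(5) is clear. For Definition \ref{system}(4), a label used both by $s^+$ and by $t$ lies in $A$. At low levels, the two systems have the same $A$-edges. At a middle level $\alpha$, the two graphs share only the nodes of $j_\alpha[C]$, and by (iii) they have the same $A$-edges at these nodes. So $r$ is a system. In case (1) it depends only on the stated data. In case (2) its levels have the stated form, and $x \le_r x^+ = j_{\max(D_s)}(y \res \delta) <_r y$.

It remains to verify Definition \ref{amalgam}(a,b). Note that $A$ is free from $\eta$ in $s^+$, by (i) and equality of types.

(a) Consider a closed path in $r$ whose word $w$ is a test word with no index in $\lab(t) \setminus A$. Any edge of the path which comes from $t$ is an $A$-edge. So the path is not at a high level, and if it is at a low level then it is a path in $s$. At a middle level, (iii) shows that a copied $A$-edge either belongs to $s^+$ or has both ends outside of $s^+$. So the path either lies in $s^+$ or consists entirely of copied $A$-edges. The latter is impossible since $A$ is free from $\delta$. Thus $\Fix_r(w) = \Fix_{s^+}(w)$, and we are done because $s^+$ is conservative over $s$.

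(b) Now suppose that $w$ has no index in $\lab(s) \setminus A$. At a low or high level, the path is a path in $t$. At a middle level $\alpha$, (iii) shows that an $A$-edge of $s^+$ either is a copied edge or has both ends outside of $j_\alpha[L]$. Since $A$ is free from $\eta$ in $s^+$, the path must consist of copied edges. So it starts at $j_\alpha(v)$ for some $v \in \Fix_t(w)$, and $j_\alpha(v) <_r v$.
\end{proof}

\section{The Forcing Posets}

In this section we define our two forcings and describe the objects which they add. They have a common working part. Let $I$ be an uncountable set of ordinals.

\begin{definition}
Let $\p^*_I$ consist of all pairs $p = (s_p,W_p)$, where $s_p$ is a system with $\lab(s_p) \subseteq I$ and $W_p$ is a finite set of test words over $I$. Let $q \le p$ if $s_p \subseteq s_q$, $W_p \subseteq W_q$, and $s_q$ is conservative over $s_p$ for every $w \in W_p$.
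\end{definition}

We write $D_p$, $T_p$, and $\Fix_p$ for the corresponding parts of $s_p$. Let $\ind(p)$ be the finite set of indices which are in $\lab(s_p)$ or occur in a word of $W_p$.

For the first forcing, suppose that $K$ is an $\omega_1$-tree and $\langle b_\tau : \tau \in I \rangle$ is a sequence of distinct cofinal branches of $K$. For $\alpha < \omega_1$, let $\varphi_\alpha : F(I) \to F(K_\alpha)$ be the homomorphism which sends $\tau$ to the element $b_\tau(\alpha)$ of $b_\tau$ on level $\alpha$. If $\alpha \le \beta$, then $\ker \varphi_\beta \subseteq \ker \varphi_\alpha$.

\begin{definition}
Let $\q$ be the suborder of $\p^*_I$ consisting of those $p$ such that for all $\alpha$, every word with a fixed point of height $\alpha$ in $s_p$ belongs to $\ker \varphi_\alpha$.
\end{definition}

It suffices to check this requirement for test words. We also use the following reformulation. An \emph{$\alpha$-potential} on a labeled graph is a map $h$ from its nodes to $F(K_\alpha)$ such that $h(y) = \varphi_\alpha(\tau) h(x)$ for every edge $(x,\tau,y)$. By multiplying along paths, one sees that an $\alpha$-potential exists iff the word of every closed path is in $\ker \varphi_\alpha$. In that case its value at one node of each connected component can be chosen arbitrarily, and determines its values on that component.

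The second forcing needs no hypothesis.

\begin{definition}
A \emph{promise} is a triple $(\gamma,\varepsilon,M)$, where $\gamma < \varepsilon < \omega_1$, $\varepsilon$ is a limit ordinal, and $M$ is a set of ordinals with $\otp(M) < \varepsilon$. We call $(\gamma,\varepsilon)$ its \emph{interval} and $M$ its \emph{scope}.
\end{definition}

Since $\varepsilon$ is a limit ordinal, adding finitely many ordinals to the scope gives another promise.

\begin{definition}\label{poset}
Let $\p_I$ consist of all triples $p = (s_p,W_p,\cA_p)$ satisfying:
\begin{enumerate}
\item $(s_p,W_p) \in \p^*_I$, and $\cA_p$ is a finite set of promises whose scopes are subsets of $I$;
\item if $(\gamma,\varepsilon,M)$ and $(\gamma',\varepsilon',M')$ are in $\cA_p$ and $\gamma < \gamma'$, then $\varepsilon < \gamma'$;
\item if $(\gamma,\varepsilon,M) \in \cA_p$, then $M$ is free from $\gamma$ in $s_p$.
\end{enumerate}
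Let $q \le p$ if $(s_q,W_q) \le (s_p,W_p)$ and for every $(\gamma,\varepsilon,M) \in \cA_p$ there is $M' \supseteq M$ with $(\gamma,\varepsilon,M') \in \cA_q$.
\end{definition}

By the intervals and scopes of $p$ we mean those of the promises in $\cA_p$.

\begin{lemma}\label{conservative}
In both $\q$ and $\p_I$, replacing $s_p$ by a conservative extension with labels in $I$, or adding a test word over $I$ to $W_p$, produces a condition extending $p$.
\end{lemma}

\begin{proof}
If a test word has a fixed point of height $\alpha$ in the extension, then it has one of some height $\beta \ge \alpha$ in $s_p$. So promises are kept. For $\q$, use that $\ker \varphi_\beta \subseteq \ker \varphi_\alpha$.
\end{proof}

\begin{lemma}[Transitivity]\label{transitivity}
Let $p$ be a condition in $\q$ or in $\p_I$, and let $x,y \in T_p$ have the same height $\beta$. Then there are $q \le p$ and a word $w$ such that $w \cdot x = y$ in $s_q$.
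\end{lemma}

\begin{proof}
In this proof $\alpha$ ranges over $D_p \cap (\beta+1)$. For $\p_I$, choose $\tau \in I$ outside of $\ind(p)$ and all scopes of $p$, and add the edges $(x \res \alpha,\tau,y \res \alpha)$.

Now consider $\q$. Suppose that $x \res \alpha$ and $y \res \alpha$ are connected for some $\alpha$. Take the largest such $\alpha$ and a word $u$ with $u \cdot (x \res \alpha) = y \res \alpha$. Make $u \cdot x$ defined by Lemma \ref{extension}(3), and replace $x$ with $u \cdot x$. In this way we may assume that for every $\alpha$, the nodes $x \res \alpha$ and $y \res \alpha$ are equal or lie in different components. So level $\alpha$ has an $\alpha$-potential $h_\alpha$ with $h_\alpha(x \res \alpha) = h_\alpha(y \res \alpha)$.

As $K_\beta$ is countable, there are distinct $\sigma,\tau \in I \setminus \ind(p)$ with $b_\sigma(\beta) = b_\tau(\beta)$. Add a chain of new nodes $z_\alpha$, together with the edges $(x \res \alpha,\sigma,z_\alpha)$ and $(y \res \alpha,\tau,z_\alpha)$. Since $\varphi_\alpha(\sigma) = \varphi_\alpha(\tau)$, the potential $h_\alpha$ extends to $z_\alpha$. No word of $W_p$ has a new fixed point. So we have an extension of $p$ in $\q$ in which $\tau^{-1}\sigma \cdot x = y$.
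\end{proof}

For a generic filter $G$ on $\q$ or $\p_I$, let $T^G$ be the union of the trees of the conditions in $G$, with a root adjoined. For $\tau \in I$, let $f^G_\tau$ fix the root and map $x$ to $y$ whenever $(x,\tau,y)$ is an edge of a condition in $G$.

\begin{proposition}\label{generic}
Suppose that $G$ is generic for $\q$ or $\p_I$ and $\omega_1$ is preserved. Then $T^G$ is a normal $\omega$-ary $\omega_1$-tree. The maps $f^G_\tau$ freely generate a group of automorphisms of $T^G$ which is transitive on every level, and the set of fixed points of each non-identity element is the downward closure of a finite set.
\end{proposition}

\begin{proof}
We use Lemmas \ref{extension} and \ref{conservative} for density arguments. Every node belongs to $T^G$ and has exactly one predecessor of each smaller height. So the levels of $T^G$ above the root are the sets $\{ \alpha \} \times \omega$. By Lemma \ref{extension}(2), every node has infinitely many successors of each greater height. If $x \ne y$ are nodes of $p$ of limit height $\beta$, then by inserting a level between $D_p \cap \beta$ and $\beta$ we give them different predecessors. Hence $T^G$ is normal and $\omega$-ary.

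Each $f_\tau^G$ is injective, level preserving, and order preserving by Definition \ref{system}, and it is total and surjective by Lemma \ref{extension}(3). So $F(I)$ acts on $T^G$ by automorphisms, transitively on each level by Lemma \ref{transitivity}. Given a test word $w$, fix $p \in G$ with $w \in W_p$. The fixed points of $w$ in $T^G$ are the root and the nodes below or equal to a member of $\Fix_p(w)$. By conjugation, the statement about fixed points holds for every non-identity element of $F(I)$. In particular, the action is faithful.
\end{proof}

So for $I = \ka$, to obtain $(\ast)_\ka$ it remains to show that cardinals are preserved and that $T^G$ has no uncountable antichain.

\section{Forcing from a Kurepa Tree}

In this section we prove Theorem 2. Fix $K$ and $\langle b_\tau : \tau \in I \rangle$ as in the definition of $\q$.

\begin{thm}\label{knaster}
Suppose that for each $\xi < \omega_1$, $p_\xi \in \q$ and $x_\xi \in T_{p_\xi}$ has height at least $\xi$. Then there is an uncountable $Z \subseteq \omega_1$ such that for all $\eta < \delta$ in $Z$, $p_\eta$ and $p_\delta$ have a common extension in which $x_\eta$ is below $x_\delta$.
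\end{thm}

\begin{proof}
We may assume that $\xi \in D_{p_\xi}$. List $\ind(p_\xi)$ in increasing order as $\langle \tau^\xi_i : i < n_\xi \rangle$. By pressing down, there is $\mu < \omega_1$ such that $D_{p_\xi} \cap \xi \subseteq \mu$ for uncountably many $\xi$. By counting and the $\Delta$-system lemma, we find an uncountable set $Z$ of such $\xi$ and a finite set $A$ satisfying:
\begin{enumerate}
\item $n_\xi$ is constant on $Z$, and the sets $\ind(p_\xi)$ form a $\Delta$-system whose root $A$ occupies the same positions in each list;
\item the $\xi$-type of $s_{p_\xi}$ over $\ind(p_\xi)$, with each label $\tau_i^\xi$ replaced by $i$, is constant on $Z$, and so is the second coordinate of $x_\xi \res \xi$;
\item for each $i$, $b_{\tau_i^\xi}(\mu)$ is constant on $Z$;
\item for $\xi \in Z$, the map $\tau \mapsto b_\tau(\xi)$ is injective on $A$;
\item $D_{p_\eta} \subseteq \delta$ for all $\eta < \delta$ in $Z$.
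\end{enumerate}

Fix $\eta < \delta$ in $Z$, and let $s = s_{p_\eta}$ and $t = s_{p_\delta}$. By (4), $\varphi_\delta$ is injective on $F(A)$, so $A$ is free from $\delta$ in $t$. Thus $s$ and $t$ are $(\eta,\delta,A)$-aligned, and $x_\eta$ and $x_\delta$ correspond. Let $r$ be the amalgam given by Proposition \ref{amalgamation}(2). By (1) and Definition \ref{amalgam}, the pair $(r,W_{p_\eta} \cup W_{p_\delta})$ extends $p_\eta$ and $p_\delta$ in $\p^*_I$. To see that it is in $\q$, we find an $\alpha$-potential on each level $\alpha$ of $r$.

High levels are levels of $t$. At a low level $\alpha$, each edge $(x,\tau_i^\eta,y)$ of $s$ is accompanied by the edge $(x,\tau_i^\delta,y)$ of $t$, and $\varphi_\alpha(\tau_i^\eta) = \varphi_\alpha(\tau_i^\delta)$ by (3). So a potential for $t$ is also one for $r$. A middle level $\alpha$ is the union of two graphs with connected intersection. The first has an $\alpha$-potential by Lemma \ref{conservative}, and the second has one because $\ker \varphi_\delta \subseteq \ker \varphi_\alpha$. Choose them to agree at one common node. Then they agree on the whole intersection, and their union is as required.
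\end{proof}

\begin{corollary}\label{knastersuslin}
The forcing $\q$ is Knaster and forces that $T^G$ is Suslin.
\end{corollary}

\begin{proof}
Any condition can be extended to have a node of a given height, so Theorem \ref{knaster} implies that $\q$ is Knaster. Suppose that $p$ forces that $\dot Y$ is an uncountable antichain. For each $\xi$, choose $p_\xi \le p$ and $x_\xi \in T_{p_\xi}$ of height at least $\xi$ such that $p_\xi$ forces $x_\xi \in \dot Y$. Theorem \ref{knaster} now gives a contradiction.
\end{proof}

Jensen proved that under $\Box_{\omega_1}$ a c.c.c.\ forcing adds a Kurepa tree, and Veli\v{c}kovi\'c \cite{boban} gave a proof using Todor\v{c}evi\'c's function $\rho$. We include a version of that argument in order to verify the Knaster property.

\begin{lemma}\label{square}
If $\Box_{\omega_1}$ holds, then a Knaster forcing adds a Kurepa tree.
\end{lemma}

\begin{proof}
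By \cite[Lemma 7.4.7]{todorbook}, in the form stated in \cite[Section 4]{KM}, there is a symmetric function $\rho : \omega_2 \times \omega_2 \to \omega_1$ with the following property. For every $\mu < \omega_1$, every uncountable family of finite subsets of $\omega_2$ has an uncountable subfamily in which any distinct $a$ and $b$ satisfy
\begin{equation}\label{rho}
\rho(\sigma,\tau) \ge \max \{ \mu, \min \{ \rho(\sigma,\nu), \rho(\tau,\nu) \} \}
\end{equation}
for all $\sigma \in a \setminus b$, $\tau \in b \setminus a$, and $\nu \in a \cap b$.

A condition is a function $c : a \times D \to \omega$, where $0 \in a \subseteq \omega_2$ and $D \subseteq \omega_1$ are finite, subject to this requirement: if $\sigma \ne \tau$ and $c(\sigma,\alpha) = c(\tau,\alpha)$, then $\alpha \le \rho(\sigma,\tau)$ and $c(\sigma,\beta) = c(\tau,\beta)$ for all $\beta \in D \cap \alpha$. Conditions are ordered by extension. We can add an index by giving it unused values. We can add a level by copying the next higher level, or by using distinct values if there is none. So the forcing adds distinct functions $g_\tau : \omega_1 \to \omega$ for $\tau < \omega_2$ such that $g_\tau(\alpha)$ determines $g_\tau \res \alpha$. If cardinals are preserved, their proper initial segments form a Kurepa tree.

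Let conditions $c_\xi : a_\xi \times D_\xi \to \omega$ be given for $\xi < \omega_1$, where we may assume $\xi \in D_\xi$. Find an uncountable $Z$, an ordinal $\mu$, and finite sets $A$ and $D \subseteq \mu$ such that for all $\eta < \delta$ in $Z$:
\begin{itemize}
\item $D_\eta \cap \eta = D$, $D_\eta \subseteq \delta$, $a_\eta \cap a_\delta = A$, and $\rho[A \times A] \subseteq \eta$;
\item a bijection from $a_\eta$ to $a_\delta$ which is the identity on $A$ carries $c_\eta \res (a_\eta \times D)$ to $c_\delta \res (a_\delta \times D)$;
\item \eqref{rho} holds for $a_\eta$ and $a_\delta$.
\end{itemize}
Fix $\eta < \delta$ in $Z$. At levels outside of $D$, both conditions give distinct values to the members of $A$. So for $\alpha \in D_\eta \setminus D$ there is an injection $j_\alpha : \omega \to \omega$ which maps $c_\delta(\nu,\delta)$ to $c_\eta(\nu,\alpha)$ for $\nu \in A$, and whose other values are not in the range of $c_\eta$. Extend $c_\eta \cup c_\delta$ to $c$ by setting $c(\tau,\alpha) = j_\alpha(c_\delta(\tau,\delta))$ for $\tau \in a_\delta$ and $\alpha \in D_\eta \setminus D$, and by using distinct new values on $(a_\eta \setminus A) \times (D_\delta \setminus D)$.

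For two indices in $a_\eta$, or two in $a_\delta$, the requirement is inherited from $c_\eta$ or $c_\delta$. Suppose that $c(\sigma,\alpha) = c(\tau,\alpha)$, where $\sigma \in a_\eta \setminus A$ and $\tau \in a_\delta \setminus A$. If $\alpha \in D$, then $\alpha < \mu \le \rho(\sigma,\tau)$, and agreement below $\alpha$ follows from the second bullet point. Otherwise $\sigma$ and $\tau$ both agree at $\alpha$ with some $\nu \in A$. Then they agree with $\nu$ below $\alpha$, and $\alpha \le \rho(\sigma,\tau)$ by \eqref{rho}. So $c$ is a condition.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Given an $\omega_1$-tree with at least $\ka$-many cofinal branches, define $\q$ with $I = \ka$. By Proposition \ref{generic} and Corollary \ref{knastersuslin}, $\q$ is Knaster and forces $(\ast)_\ka$. Two-step iterations preserve the Knaster property and the countable chain condition. So the statement about $\Box_{\omega_1}$ follows from Lemma \ref{square}, and (1) implies (2). Clearly (2) implies (3).

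Finally, let $T$ be a Suslin tree with $\ka$-many almost disjoint automorphisms. Forcing with the elements of $T$ which have uncountably many successors is c.c.c.\ and adds a cofinal branch. The images of this branch under the automorphisms are distinct. So (3) implies (1).
\end{proof}

\section{Forcing with Promises}

We now turn to $\p_I$ and prove Theorem 1. We begin with the chain condition.

\begin{proposition}\label{cc}
Let $\mu \ge \omega_2$ be regular. Then any $\mu$-many conditions in $\p_I$ include $\mu$-many which are pairwise compatible.
\end{proposition}

\begin{proof}
Let $\langle p_\xi : \xi < \mu \rangle$ be given. We may assume that the sets $\ind(p_\xi)$ form a $\Delta$-system with root $A$, and that all of the conditions have the same tree, $A$-edges, and intervals. Let $f(\xi)$ be the set of $\eta \ne \xi$ such that $\ind(p_\eta) \setminus A$ meets a scope of $p_\xi$. Then $f(\xi)$ is countable. Since $\mu \ge \omega_2$, the free set theorem \cite{hajnal} gives $Z \subseteq \mu$ of size $\mu$ such that $\eta \notin f(\xi)$ for all $\xi,\eta \in Z$.

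For distinct $\xi,\eta \in Z$, take the componentwise union of $p_\xi$ and $p_\eta$. The edges which this adds to $p_\xi$ have labels outside of $\ind(p_\xi)$ and outside of all scopes of $p_\xi$, and likewise for $p_\eta$. So the union is a condition extending both.
\end{proof}

For the rest of this section, $N$ denotes a countable elementary substructure of $H(\theta)$ with $I \in N$, where $\theta$ is a large enough regular cardinal, and $\delta = N \cap \omega_1$.

\begin{definition}
A condition $q \in \p_I$ is \emph{$N$-marked} if it has a promise $(\delta,\varepsilon,M)$ with $N \cap I \subseteq M$.
\end{definition}

Extensions of $N$-marked conditions are $N$-marked. Every $p \in N \cap \p_I$ has an $N$-marked extension, obtained by adding $(\delta,\varepsilon,N \cap I)$ for a large enough limit ordinal $\varepsilon$.

If $q$ is $N$-marked and $(\gamma,\varepsilon,M) \in \cA_q$ with $\gamma < \delta$, then $M \cap N$ need not be covered by a countable set in $N$. But we do know that $\otp(M) < \delta$. The next lemma, a familiar use of indecomposability, shows that this is enough.

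\begin{lemma}\label{avoid}
Let $\cF \in N$ be a family of $n$-element sets of ordinals which has a member disjoint from $N$. Let $M_0,\ldots,M_{k-1}$ be sets of ordinals of order type less than $\delta$. Then some member of $\cF \cap N$ is disjoint from $M_0 \cup \cdots \cup M_{k-1}$.
\end{lemma}

\begin{proof}
The case $n = 0$ is trivial, so assume $n > 0$. By elementarity, every countable set is disjoint from some member of $\cF$. So $N$ contains a sequence $\langle a_\xi : \xi < \omega_1 \rangle$ of pairwise disjoint members of $\cF$. Thinning out in $N$, we may assume that for each $i < n$, the $i$-th element $a_\xi(i)$ of $a_\xi$ is strictly increasing in $\xi$. Then each set $\{ \xi < \delta : a_\xi(i) \in M_l \}$ has order type less than $\delta$. As $\delta$ is additively indecomposable, these finitely many sets do not cover $\delta$. For $\xi < \delta$ outside of them, $a_\xi$ is as required.
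\end{proof}

We state the next proposition for two conditions at once, since this is needed in Section 7.

\begin{proposition}[Reflection]\label{reflection}
Let $q_0$ and $q_1$ be $N$-marked conditions with the same tree. Assume that $\delta \in D_{q_0}$, $y \in T_{q_0}$ has height at least $\delta$, and $(q_0,q_1,y) \in \cE$, where $\cE \in N$. Then there are $(p_0,p_1,x) \in \cE \cap N$, $\eta < \delta$, and a finite set $A$ such that $p_0$ and $p_1$ are conditions with the same tree, and for each $i < 2$:
\begin{enumerate}
\item $s_{p_i}$ and $s_{q_i}$ are $(\eta,\delta,A)$-aligned, and $x$ and $y$ correspond;
\item for any amalgam $r$ of these systems, $(r,W_{p_i} \cup W_{q_i},\cA_{p_i} \cup \cA_{q_i})$ is a condition which extends $p_i$ and $q_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J = \ind(q_0) \cup \ind(q_1)$, $A = J \cap N$, $n = |J \setminus N|$, and $y \res \delta = (\delta,k)$. Call a promise $(\gamma,\varepsilon,M)$ of $q_i$ \emph{early} if $\gamma < \delta$. By Definition \ref{poset}(2), an early promise satisfies $\otp(M) < \varepsilon < \delta$.

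Let $\cF$ be the family of all $n$-element sets of the form $(\ind(p_0) \cup \ind(p_1)) \setminus A$, where $(p_0,p_1,x) \in \cE$, $p_0$ and $p_1$ are conditions with the same tree, and for some $\eta \in D_{p_0}$ and both $i < 2$:
\begin{itemize}
\item $(\eta,k) \le x$ in the tree of $p_i$;
\item the $\eta$-type of $s_{p_i}$ over $A$ equals the $\delta$-type of $s_{q_i}$ over $A$;
\item the interval of every early promise of $q_i$ is an interval of $p_i$.
\end{itemize}
The set $A$, the two types, and the early intervals are finite objects built from members of $N$. Hence $\cF \in N$. Also $J \setminus N \in \cF$, as witnessed by $(q_0,q_1,y)$ and $\delta$. By Lemma \ref{avoid}, some member of $\cF \cap N$ is disjoint from the scopes of all early promises of $q_0$ and $q_1$. Choose witnesses $(p_0,p_1,x)$ and $\eta$ for it in $N$, and fix $i < 2$.

(1) Since $p_i \in N$, we have $D_{p_i} \subseteq \delta$ and $\ind(p_i) \cap \ind(q_i) \subseteq A$. As $q_i$ is $N$-marked, $A$ is free from $\delta$ in $s_{q_i}$. The remaining requirements are part of the definition of $\cF$.

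(2) The intervals of $\cA_{p_i} \cup \cA_{q_i}$ are those of $p_i$, which end below $\delta$, and those intervals of $q_i$ which begin at or above $\delta$. So Definition \ref{poset}(2) holds.

The set $\lab(s_{q_i}) \setminus A$ is disjoint from $N$, while $\ind(p_i)$ and all scopes of $p_i$ are subsets of $N$. By Definition \ref{amalgam}(a), $r$ is conservative over $s_{p_i}$ for all words in $W_{p_i}$ and for all test words over a scope of $p_i$. In particular, $r$ keeps the promises of $p_i$.

The set $\lab(s_{p_i}) \setminus A$ is disjoint from $\ind(q_i)$ and from the scopes of the early promises of $q_i$. By Definition \ref{amalgam}(b), $r$ is conservative over $s_{q_i}$ for all words in $W_{q_i}$, and it keeps the early promises of $q_i$. It keeps the other promises of $q_i$ because $r$ and $s_{q_i}$ agree at heights $\ge \delta$.
\end{proof}

\begin{corollary}\label{proper}
The forcing $\p_I$ is proper and forces that $T^G$ is Suslin.
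\end{corollary}

\begin{proof}
We show that every $N$-marked condition is $(N,\p_I)$-generic. Let $\cD \in N$ be dense and open. Any $N$-marked condition has an extension $q \in \cD$ with a node $y$ of height $\delta$. Apply Proposition \ref{reflection} to $(q,q,y)$ and $\cE = \{ (p,p,x) : p \in \cD, \ x \in T_p \}$. Together with Proposition \ref{amalgamation}, this shows that $q$ is compatible with a member of $\cD \cap N$. So $\p_I$ is proper.

Suppose that $p^*$ forces that $\dot Y$ is an uncountable antichain, and take $N$ containing $p^*$ and $\dot Y$. Find an $N$-marked $q \le p^*$ with $\delta \in D_q$, and $y \in T_q$ of height at least $\delta$, such that $q$ forces $y \in \dot Y$. Let $\cE$ be the set of $(p,p,x)$ such that $x \in T_p$ and $p$ forces $x \in \dot Y$. By Propositions \ref{reflection} and \ref{amalgamation}(2), there are $(p,p,x) \in \cE$ and a common extension of $p$ and $q$ in which $x < y$. This is a contradiction.
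\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition \ref{generic}, Proposition \ref{cc}, and Corollary \ref{proper}, $\p_\ka$ is proper, is $\omega_2$-c.c., and forces $(\ast)_\ka$. In particular, it forces $\ka \le 2^\omega$. If $\ka^\omega = \ka$, then $|\p_\ka| = \ka$. In an extension by a proper forcing, every real is the value of a nice name which involves only countably many conditions. There are $\ka$-many such names, so $2^\omega = \ka$ is forced.
\end{proof}

\section{Regular Suborders and Matched Pairs}

To control the branches of trees in the generic extension, we need to understand its intermediate models. Fix an uncountable set $X \subseteq I$. In this section we show that $\p_X$ is a regular suborder of $\p_I$, and we study pairs of conditions which $\p_X$ cannot tell apart.

For $q \in \p_I$, define $q \res X \in \p_X$ by keeping the tree of $q$, its $X$-edges, and those words of $W_q$ which are over $X$, and by replacing each promise $(\gamma,\varepsilon,M)$ with $(\gamma,\varepsilon,M \cap X)$. Then $q \le q \res X$. If $q \le p$ and $p \in \p_X$, then $q \res X \le p$. So two members of $\p_X$ which are compatible in $\p_I$ are compatible in $\p_X$. Recall that $p \in \p_X$ is a \emph{reduction} of $q$ if every extension of $p$ in $\p_X$ is compatible with $q$.

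\begin{definition}
Conditions $q_0,q_1 \in \p_I$ are \emph{matched} if they have the same tree, the same $X$-edges, and the same intervals. Let $\bR_X$ be the set of matched pairs $(q_0,q_1)$, ordered coordinatewise.
\end{definition}

In general $q \res X$ is not a reduction of $q$, since new $X$-edges may combine with other edges of $q$ to break a promise. We obtain a reduction by copying all of $q$ into $X$.

\begin{proposition}\label{reduction}
Any two matched conditions have a common reduction. In particular, $\p_X$ is a regular suborder of $\p_I$.
\end{proposition}

\begin{proof}
Let $q_0$ and $q_1$ be matched. Let $Y$ be the union of $\ind(q_0)$, $\ind(q_1)$, and all scopes of $q_0$ and $q_1$, so $Y$ is countable. For $i < 2$, let $B_i = \ind(q_i) \setminus X$. Choose injections $e_i : B_i \to X \setminus Y$ with disjoint ranges, and extend $e_i$ by the identity to an injection on $Y_i = (Y \cap X) \cup B_i$. We apply $e_i$ to words letter by letter.

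Let $p$ have the same tree as $q_0$ and $q_1$. For both $i < 2$, give it:
\begin{itemize}
\item the edge $(x,e_i(\tau),y)$ for each edge $(x,\tau,y)$ of $q_i$;
\item the word $e_i(w)$ for each $w \in W_{q_i}$;
\item the promise $(\gamma,\varepsilon,e_i[M \cap Y_i])$ for each promise $(\gamma,\varepsilon,M)$ of $q_i$.
\end{itemize}
The last triple is a promise because its scope is the union of $M \cap X$ and a finite set. Since $q_0$ and $q_1$ have the same $X$-edges, the edges of $p$ with labels in $e_i[Y_i]$ are exactly the renamed edges of $q_i$. So $s_p$ is a system, and $\Fix_p(e_i(w)) = \Fix_{q_i}(w)$ for every word $w$ over $Y_i$. It follows that $p \in \p_X$.

Let $p' \le p$ in $\p_X$ and fix $i < 2$. Form $r$ by adding to $s_{p'}$ the edges $(x \res \alpha,\tau,y \res \alpha)$, where $(x,\tau,y)$ is a $B_i$-edge of $q_i$ and $\alpha \in D_{p'}$ is at most $\h(x)$. For each new edge $(x',\tau,y')$, the triple $(x',e_i(\tau),y')$ is an edge of $p'$. Therefore $r$ is a system which contains $s_{p'}$ and $s_{q_i}$, and
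\begin{equation}\label{parallel}
\Fix_r(w) \subseteq \Fix_{p'}(e_i(w)) \quad \text{for every word $w$ over $Y_i$.}
\end{equation}
We claim that $(r,W_{p'} \cup W_{q_i},\cA_{p'} \cup \cA_{q_i})$ is a condition extending $p'$ and $q_i$.

Its intervals are those of $p'$. As no $X$-edge was added, $r$ keeps the promises of $p'$ and adds no fixed points of words in $W_{p'}$. If $w \in W_{q_i}$, then $e_i(w) \in W_p$. So by \eqref{parallel}, each fixed point of $w$ in $r$ is below or equal to a member of $\Fix_p(e_i(w)) = \Fix_{q_i}(w)$. Finally, let $(\gamma,\varepsilon,M) \in \cA_{q_i}$, and suppose that a test word $w$ over $M$ fixes $x$ in $r$. Since $\lab(r) \subseteq X \cup B_i$, $w$ is a word over $M \cap Y_i$. So $e_i(w)$ is a test word over $e_i[M \cap Y_i]$ which fixes $x$ in $p'$. As $p' \le p$, it follows that $\h(x) < \gamma$.
\end{proof}

\begin{lemma}\label{matching}
Suppose that $q \in \p_I$, $p \in \p_X$, $p \le q \res X$, and $p$ is compatible with $q$. Then there is $q' \le q$ which is matched with $p$.
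\end{lemma}

\begin{proof}
Form $r$ by adding to $s_p$ the edges $(x \res \alpha,\tau,y \res \alpha)$, where $(x,\tau,y)$ is an edge of $q$ and $\alpha \in D_p$ is at most $\h(x)$. Let $q' = (r,W_q,\cA_p \cup \cA_q)$. Since $p \le q \res X$, $q'$ has the same tree, $X$-edges, and intervals as $p$. If $q''$ is a common extension of $p$ and $q$, then $s_q \subseteq r \subseteq s_{q''}$. Hence $r$ is a system, it keeps the promises of $p$ and $q$, and it is conservative over $s_q$ for the words in $W_q$.
\end{proof}

\begin{proposition}\label{pairs}
Let $N$ be as in Section 6, with $X \in N$. Then any matched pair of $N$-marked conditions is $(N,\bR_X)$-generic.
\end{proposition}

\begin{proof}
Let $\cD \in N$ be dense and open in $\bR_X$, and consider any matched pair of $N$-marked conditions. Applying the constructions of Lemma \ref{extension}(1,2) in the same way to both coordinates keeps them matched. So the pair has an extension $(q_0,q_1) \in \cD$ with a node $y$ of height $N \cap \omega_1$. Apply Proposition \ref{reflection} to the set of $(p_0,p_1,x)$ with $(p_0,p_1) \in \cD$ and $x \in T_{p_0}$. We obtain $(p_0,p_1) \in \cD \cap N$ such that for each $i < 2$,
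$$
(s_{p_i} \oplus s_{q_i}, \ W_{p_i} \cup W_{q_i}, \ \cA_{p_i} \cup \cA_{q_i})
$$
is a condition extending $p_i$ and $q_i$. By Proposition \ref{amalgamation}(1), these two conditions are matched. So $(p_0,p_1)$ and $(q_0,q_1)$ are compatible in $\bR_X$.
\end{proof}

\section{Weak Kurepa Trees and Guessing Models}

We now prove Theorem 3, using the product of $\p_\ka$ with Mitchell's forcing. Fix an inaccessible cardinal $\lambda$ and $\ka \ge \lambda$ with $\ka^\omega = \ka$.

For $\alpha \le \lambda$, let $\bC_\alpha$ be the poset of finite partial functions from $\alpha \times \omega$ to $2$. We abbreviate $c \res (\beta \times \omega)$ by $c \res \beta$. Let $\bM_\alpha$ consist of the pairs $(c,u)$ such that $c \in \bC_\alpha$, $u$ is a countable partial function on $\alpha$, and each $u(\beta)$ is a nice $\bC_{\beta+1}$-name for a condition in $\mathrm{Col}(\omega_1,\omega_1+\beta)$. Undefined values of $u$ are read as the trivial condition. Let $(c',u') \le (c,u)$ if $c' \supseteq c$ and for all $\beta$, $c' \res (\beta+1)$ forces $u'(\beta) \le u(\beta)$. Write $\bC = \bC_\lambda$ and $\bM = \bM_\lambda$. Let $\bU$ be the set of second coordinates of members of $\bM$, with $u' \le u$ if $(\emptyset,u') \le (\emptyset,u)$.

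We use the following standard facts (\cite{mitchell}, \cite{abraham}):
\begin{itemize}
\item $\bM$ has size $\lambda$, is $\lambda$-c.c., and forces that every ordinal below $\lambda$ has size at most $\omega_1$;
\item $\bU$ is countably closed, and the identity map is a projection from $\bC \times \bU$ onto $\bM$;
\item for $\alpha < \lambda$, $\bM_\alpha$ is a regular suborder of $\bM$ of size less than $\lambda$, and the coordinatewise restriction $m \res \alpha$ is a reduction of $m$.
\end{itemize}

\begin{lemma}\label{product}
The forcing $\bM \times \p_\ka$ is proper and $\lambda$-c.c., and it forces $\lambda = \omega_2$, $2^\omega = \ka$, and $(\ast)_\ka$.
\end{lemma}

\begin{proof}
The chain condition follows from that of $\bM$ and Proposition \ref{cc}. Since $\bU$ adds no countable sets of ordinals, the definition of $\p_\ka$ gives the same poset after forcing with $\bU$. Apply Corollary \ref{proper} in that extension, and recall that $\bC$ is c.c.c.\ and preserves Suslin trees. It follows that $\bU \times \p_\ka \times \bC$ is proper and forces that $T^G$ is Suslin. The same is then true of its projection $\bM \times \p_\ka$. So $\lambda$ becomes $\omega_2$, and $(\ast)_\ka$ holds by Proposition \ref{generic}. The value of $2^\omega$ is computed as in the proof of Theorem 1.
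\end{proof}

A pair of models $V_0 \subseteq V_1$ has the \emph{$\omega_1$-approximation property} if whenever $b \in V_1$ is a subset of a member of $V_0$, and $b \cap a \in V_0$ for every $a$ which is countable in $V_0$, then $b \in V_0$. The proof of the next theorem adapts the argument that a forcing with c.c.c.\ square has this property (see \cite{unger}), with matched pairs in place of the square.

\begin{thm}\label{approximation}
Let $\alpha < \lambda$ and let $X \subseteq \ka$ be uncountable. Suppose that $H \times G$ is generic for $\bM \times \p_\ka$, and let $H_\alpha = H \cap \bM_\alpha$ and $G_X = G \cap \p_X$. Then the pair $V[H_\alpha \times G_X] \subseteq V[H \times G]$ has the $\omega_1$-approximation property.
\end{thm}

\begin{proof}
Suppose not. Then some condition $(m^*,p^*)$ forces that $\dot b$ is a subset of an ordinal $\nu$, that $\dot b \notin V[H_\alpha \times G_X]$, and that $\dot b \cap a \in V[H_\alpha \times G_X]$ for every $a$ which is countable in $V$.

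Let $\bS = \bC \times \bC \times \bU \times \bR_X$. The \emph{sides} of $e = (c_0,c_1,v,q_0,q_1) \in \bS$ are the conditions $e^i = ((c_i,v),q_i)$ in $\bM \times \p_\ka$, for $i < 2$. Say that $e$ is \emph{balanced} if $c_0 \res \alpha = c_1 \res \alpha$. Say that $e$ \emph{splits at $\xi$} if it is balanced, $e^0$ forces $\xi \in \dot b$, and $e^1$ forces $\xi \notin \dot b$. Let $\cE$ be the set of $e \in \bS$ which split at some $\xi$.

\underline{Claim 1:} If $e$ is balanced and $\dot z$ is an $(\bM_\alpha \times \p_X)$-name, then the sides of $e$ do not decide a statement $\xi \in \dot z$ in opposite ways.

\emph{Proof.} By Proposition \ref{reduction}, the two sides have a common reduction to $\bM_\alpha \times \p_X$. An extension of it in $\bM_\alpha \times \p_X$ which decides $\xi \in \dot z$ is compatible with both. \qedsymbol

\underline{Claim 2:} Suppose that $(m,q) \le (m^*,p^*)$, $u \in \bU$, and $m \le (\emptyset,u)$. Then there is $e = (c_0,c_1,v,q_0,q_1) \in \cE$ such that $v \le u$ and both sides of $e$ extend $(m,q)$.

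\emph{Proof.} Consider a generic filter $H \times G$ containing $(m,q)$. Let $Q$ be the set of extensions of $(m,q)$ which are compatible with every member of $H_\alpha \times G_X$. There are $\xi$ and $(m_0,q_0),(m_1,q_1) \in Q$ which force $\xi \in \dot b$ and $\xi \notin \dot b$ respectively. For otherwise the value of $\dot b$ would be the set of ordinals which some member of $Q$ forces into $\dot b$, and this set is in $V[H_\alpha \times G_X]$.

Each $(m_i \res \alpha, q_i \res X)$ is compatible with every member of $H_\alpha \times G_X$, and so belongs to it. Let $(\bar m,p) \in H_\alpha \times G_X$ extend both. Then $p$ is compatible with each $q_i$. The rest of the construction takes place in $V$. By Lemma \ref{matching}, we may extend $q_0$ and $q_1$ so that both are matched with $p$, and hence with each other. Extend each $m_i$ by replacing its part below $\alpha$ with $\bar m$. Write $m_i = (c_i,u_i)$. Extending once more, we may assume that $c_0(\alpha,n) \ne c_1(\alpha,n)$ for some $n$.

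For $\beta$ in the union of the domains of $u$, $u_0$, and $u_1$, let $v(\beta)$ be a nice name which equals $u_i(\beta)$ if $c_i \res (\beta+1)$ is in the generic filter, and equals $u(\beta)$ if neither is. This is well defined, since the cases $i = 0$ and $i = 1$ are identical when $\beta < \alpha$ and exclusive when $\beta \ge \alpha$. As $m_i \le (\emptyset,u)$, we have $v \le u$. Also $(c_i,v) \le m_i$. So $(c_0,c_1,v,q_0,q_1)$ splits at $\xi$ and is as required. \qedsymbol

Fix a countable $N \prec H(\theta)$, for a large enough $\theta$, which contains $\lambda$, $\ka$, $\alpha$, $X$, $\nu$, $\dot b$, and $(m^*,p^*)$. Write $m^* = (c^*,u^*)$. Let $u \le u^*$ be $(N,\bU)$-generic and let $p \le p^*$ be $N$-marked. Choose $(m,q) \le ((c^*,u),p)$ and an $(\bM_\alpha \times \p_X)$-name $\dot z$ such that $(m,q)$ forces $\dot b \cap N = \dot z$. Let $e = (c_0,c_1,v,q_0,q_1)$ be given by Claim 2.

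\underline{Claim 3:} $e$ is $(N,\bS)$-generic.

\emph{Proof.} View $\bS$ as $\bU$ followed by $\bR_X$ and then by $\bC \times \bC$. Let $U$ be generic for $\bU$ with $v \in U$. Then $N[U] \prec H(\theta)^{V[U]}$ has the same ordinals as $N$, so $q_0$ and $q_1$ are $N[U]$-marked. The definition of $\bR_X$ gives the same poset in $V[U]$. By Proposition \ref{pairs} applied there, $(q_0,q_1)$ is $(N[U],\bR_X)$-generic. The last factor is c.c.c., so all of its conditions are generic. Thus $e$ forces that the generic extension of $N$ has no new ordinals. \qedsymbol

The set of conditions in $\bS$ which either extend a member of $\cE$, or are incompatible with all members of $\cE$, is dense and belongs to $N$. By Claim 3, $e$ is compatible with a member of this set in $N$, which must be of the first kind since $e \in \cE$. By elementarity, $e$ is compatible with some $(c_0',c_1',v',q_0',q_1') \in \cE \cap N$, and this tuple splits at some $\xi \in N$. Take a common extension whose first two coordinates are $c_0 \cup c_0'$ and $c_1 \cup c_1'$. It is balanced, it splits at $\xi$, and both of its sides force $\dot b \cap N = \dot z$. This contradicts Claim 1.
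\end{proof}

\begin{corollary}\label{noweak}
The forcing $\bM \times \p_\ka$ forces that there is no weak Kurepa tree.
\end{corollary}

\begin{proof}
Let $S \in V[H \times G]$ be a tree of height $\omega_1$ with underlying set $\omega_1$. By the $\lambda$-chain condition, $S$ belongs to $V_0 = V[H_\alpha \times G_X]$ for some $\alpha < \lambda$ and some uncountable $X \subseteq \ka$ in $V$ of size less than $\lambda$. Let $b$ be a cofinal branch of $S$. If $a$ is countable in $V_0$, then for a high enough $y \in b$ we have $b \cap a = \{ x \in a : x <_S y \} \in V_0$. So $b \in V_0$ by Theorem \ref{approximation}. Since $\bM_\alpha \times \p_X$ has size less than $\lambda$, $\lambda$ is inaccessible in $V_0$. Hence $S$ has fewer than $\lambda = \omega_2$ cofinal branches.
\end{proof}

A model $N \prec H(\theta)$ is a \emph{guessing model} if whenever $d \subseteq x \in N$ and $d \cap a \in N$ for every countable $a \in N$, there is $d' \in N$ with $d' \cap N = d \cap N$. The principle \textsf{GMP} states that for every regular $\theta \ge \omega_2$, the guessing models are stationary in $P_{\omega_2}(H(\theta))$. Given Theorem \ref{approximation}, the next corollary follows by the usual lifting argument (compare \cite{VW}).

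\begin{corollary}\label{gmp}
If $\lambda$ is supercompact, then $\bM \times \p_\ka$ forces \textsf{GMP}.
\end{corollary}

\begin{proof}
In $V[H \times G]$, let $\theta \ge \omega_2$ be regular, $\cH = H(\theta)$, and $f : [\cH]^{<\omega} \to \cH$. It suffices to find a guessing model $N \prec \cH$ of size $\omega_1$ which includes $\omega_1$ and is closed under $f$. Let $\mu \ge |\cH| + \ka$ be a cardinal. In $V$, fix an elementary embedding $j : V \to V'$ with critical point $\lambda$ such that $j(\lambda) > \mu$ and $V'$ is closed under $\mu$-sequences.

Let $X = j[\ka]$, which is in $V'$. The map $j$ is the identity on $\bM$, and it sends each countable set of ordinals to its pointwise image. So it restricts to an isomorphism, belonging to $V'$, from $\bM \times \p_\ka$ onto the regular suborder $(\bM_\lambda \times \p_X)^{V'}$ of $j(\bM \times \p_\ka)$. By forcing over $V[H \times G]$, we obtain a $V'$-generic filter $H' \times G'$ on $j(\bM \times \p_\ka)$ which includes $j[H \times G]$. Lift $j$ to $j : V[H \times G] \to V'[H' \times G']$. By Theorem \ref{approximation} applied in $V'$, the pair $V'[H \times G] \subseteq V'[H' \times G']$ has the $\omega_1$-approximation property.

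By the closure of $V'$, we have $\cH \in V'[H \times G]$. Also $j \res \cH \in V'[H' \times G']$, since it can be computed from the restriction of $j$ to a set of $\mu$-many names. Let $N = j[\cH]$. In $V'[H' \times G']$, $N$ is an elementary substructure of $j(\cH)$ which includes $\omega_1$ and is closed under $j(f)$. It has size $\omega_1$ because $\mu < j(\lambda)$.

We claim that $N$ is a guessing model there. Let $x \in \cH$ and $d \subseteq j(x)$, and assume that $d \cap a \in N$ for every countable $a \in N$. Define $b = \{ y \in x : j(y) \in d \}$. If $a \subseteq x$ is countable in $V'[H \times G]$, then $a \in \cH$, so $d \cap j(a) = j(a')$ for some $a' \in \cH$. Then $b \cap a = a' \in V'[H \times G]$. By the approximation property, $b \in V'[H \times G]$, and hence $b \in \cH$. Now $j(b) \in N$ and $j(b) \cap N = d \cap N$, which proves the claim. The required model exists in $V[H \times G]$ by the elementarity of $j$.
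\end{proof}

Lemma \ref{product} and Corollaries \ref{noweak} and \ref{gmp} together prove Theorem 3.

\bigskip

The equivalence in Theorem 2 concerns c.c.c.\ forcings, and it suggests the following problem.

\begin{question}
Suppose that some c.c.c.\ forcing adds a Kurepa tree. Is there a Knaster forcing which forces $(\ast)_{\omega_2}$?
\end{question}

\end{document}
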